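\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Random reduced words for clans and the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced word for a clan determines a noncrossing matching of the signs of the clan. For every noncrossing clan, we show that the matching of a uniformly random reduced word has exactly the same law as the matching formed by the level lines of a Gaussian free field. In particular, the Matsumoto--Tits classes of reduced words are counted by the pure partition functions of multiple $\mathrm{SLE}_4$. We then prove that the matching of a random involution word for the reverse permutation has a M\"obius invariant scaling limit, and we find its correlation functions.
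\end{abstract}

\maketitle

\section{Introduction}

Let $n=p+q$. A \emph{$(p,q)$-clan} $\gamma$ consists of an involution in $S_n$, with fixed points $x_1<\dots<x_k$ say, and signs $\eps_1,\dots,\eps_k\in\{\pm1\}$ on those points whose sum is $p-q$. We picture the $2$-cycles as arcs. The clan is \emph{noncrossing} if no two arcs cross, and \emph{matchless} if it has no arcs.

Clans label the orbits of $\GL_p\times\GL_q$ on the flag variety of $\CC^n$, and so carry the \emph{weak order} of Richardson and Springer \cite{RS}. One moves down in this order at an ascent $i$ of the involution. If $i$ and $i+1$ are both fixed, they must have opposite signs, and the move joins them by an arc. Otherwise the move exchanges the nodes $i$ and $i+1$, together with whatever is attached to them. There is a unique minimal clan, and the maximal clans are the matchless ones. A \emph{reduced word} for $\gamma$ lists the labels $i$ along a saturated chain from the minimal clan up to $\gamma$. Write $\Red(\gamma)$ for the set of these words.

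On the way down from $\gamma$, the signs move about and annihilate in pairs. The record of which signs annihilate each other is a noncrossing partial matching of $[k]=\{1,\dots,k\}$, which we call the \emph{shape} of the word.

\begin{ex}\label{ex:first}
Let $\gamma={+}{-}{+}{-}$ and read the word $\mathbf{2132}$ from the right. The first move joins the two middle signs, the next two bring the outer signs together, and the last joins them. The shape is $\{14,23\}$. The word $\mathbf{2312}$ has the same shape. The other six words $\mathbf{2321}$, $\mathbf{3231}$, $\mathbf{3213}$, $\mathbf{1231}$, $\mathbf{1213}$, $\mathbf{2123}$ have shape $\{12,34\}$.
\end{ex}

Shapes were introduced, as ``unlabelled shapes'', by Burks and Pawlowski \cite{BP}, building on \cite{CJW}. They proved that shapes index the equivalence classes in their analogue of the Matsumoto--Tits theorem. Separately, they showed that a matchless clan has
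\begin{equation}\label{eq:BP}
\#\Red(\gamma)=(pq)!\prod_{i<j,\ \eps_i\ne\eps_j}\frac1{j-i},
\end{equation}
and they discussed what a random maximal chain should look like. Marberg \cite{Mar} has extended shapes to all classical symmetric pairs, and Marberg and Pawlowski \cite{MP} have extended \eqref{eq:BP} to noncrossing clans in the classical types. These formulas give total numbers of words. We determine how the words are distributed among the classes, and the answer comes from conformal probability.

Let $h$ be the zero boundary Gaussian free field (GFF) on the upper half-plane $\HH$, with covariance $\log|(z-\bar w)/(z-w)|$, and let $\lambda=\pi/2$. Add to $h$ the bounded harmonic function with boundary values
\begin{equation}\label{eq:feps}
f_\eps(u)=-\lambda+2\lambda\sum_{x_i<u}\eps_i .
\end{equation}
By work of Schramm and Sheffield \cite{SS}, a \emph{level line} of this field leaves each $x_i$, at the height halfway up the jump there. It ends at another $x_j$ or at $\infty$, so the level lines also define a random partial matching of $[k]$.

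\begin{thm}\label{thm:gff}
Let $\gamma$ be a noncrossing clan with signs $\eps_1,\dots,\eps_k$ in positions $x_1<\dots<x_k$. The shape of a uniformly random element of $\Red(\gamma)$ has the same law as the matching formed by the level lines of the GFF with boundary values $f_\eps$. The same holds if each word $a$ is given probability proportional to $\prod_i(t+a_i)$, for any fixed $t\ge0$.

If $\gamma$ is matchless and $M$ is one of its shapes, the number of its reduced words of shape $M$ is
\[
(pq)!\,Z_M(1,2,\dots,n)\prod_{1\le i<j\le n}(j-i)^{-1/2},
\]
where $Z_M$ is the pure partition function of multiple $\mathrm{SLE}_4$ (cf.\ Definition~\ref{def:Z}).
\end{thm}

No limit is taken here. In Example~\ref{ex:first}, the proportion $2/8$ is the cross-ratio $\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$ of the points $1,2,3,4$. We prove Theorem~\ref{thm:gff} in Section~\ref{sec:enum} by showing that the sizes of the classes solve the linear system that governs level lines. That system is due to Kenyon and Wilson \cite{KW1,KW2}, Peltola and Wu \cite{PW}, and Liu and Wu \cite{LW}.

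Now forget the signs, so that any two adjacent fixed points may be joined. The label sequences of the chains from the identity to the reverse permutation $n\cdots21$ are its \emph{reduced involution words} \cite{HMP}. Let $M_n$ be the shape of a uniformly random such word. For $n=2m$ this is also the shape of a uniformly random maximal chain of $(m,m)$-clans, and each of its arcs joins an odd number to an even one. Put $r_i=4^{-i}\binom{2i}{i}$.

\begin{thm}\label{thm:exact}\hfill
\begin{enumerate}[(a)]
\item Let $n=2m$. Put $c_{2i+1}=c_{n-2i}=2(m-i)r_ir_{m-i}$ for $0\le i<m$. If $A,B\subseteq[n]$ are sets of odd and even numbers respectively, of the same size, then
\[
\PP(M_n\text{ matches $A$ onto $B$})=\det\left(\frac{\sqrt{c_ac_b}}{b-a}\right)^2_{a\in A,\,b\in B}.
\]
\item If $n$ is even and $j/n\to x\in(0,1)$, the number of arcs of $M_n$ passing over $j+\frac12$, divided by $\log n$, tends to $2/\pi^2$ in probability.
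\item If $n=2m+1$, the unmatched point of $M_n$ has the discrete arcsine law: it is $2i+1$ with probability $r_ir_{m-i}$.
\end{enumerate}
\end{thm}

Ordinary random reduced words for $n\cdots21$ obey a law of large numbers \cite{AHRV,Dau}. Our last theorem shows that $M_n$ stays random on the macroscopic scale. For even $n$, let $\Xi_n$ be the point process on $\Omega=\{(x,y)\in(0,1)^2:x\ne y\}$ with a point $(a/n,b/n)$ for each arc of $M_n$ with odd end $a$ and even end $b$.

Given $2k$ distinct points $x_1,y_1,\dots,x_k,y_k\in(0,1)$, set
\begin{equation}\label{eq:flim}
f(u)=\begin{cases}4\lambda\,(\#\{i:y_i<u\}-\#\{i:x_i<u\})&\text{if }0<u<1,\\-\lambda&\text{otherwise.}\end{cases}
\end{equation}
In the GFF with boundary values $f$, take the level line from each of the $2k$ points at the height halfway up its jump. Let $Q(x;y)$ be the probability that these lines join $x_i$ to $y_i$ for every $i$.

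\begin{thm}\label{thm:limit}
As $n\to\infty$ through even values, $\Xi_n$ converges in distribution, for the vague topology, to the point process $\Xi$ on $\Omega$ with correlation functions
\[
\rho_k\big((x_1,y_1),\dots,(x_k,y_k)\big)=\frac{Q(x;y)}{\pi^{2k}}\det\left(\frac1{y_j-x_i}\right)^2\ \prod_{i=1}^k\sqrt{\frac{(1-x_i)\,y_i}{x_i\,(1-y_i)}}.
\]
The law of $\Xi$ is invariant under every conformal automorphism of $\HH$ fixing $0$ and $1$.
\end{thm}

Here $Q=1$ when $k=1$, and more generally when $x_1<\dots<x_k<y_k<\dots<y_1$. The proof, in Section~\ref{sec:limit}, rests on the stability of level line connections under rapid oscillation of the boundary values. A related continuity theorem for a single level line is due to Lupu and Wu \cite{LuW}. We expect $\Xi$ to be the process of endpoints of a version of the arc loop ensemble of \cite{ASW}, but we do not prove this. Nor do we know a bijective proof of Theorem~\ref{thm:gff}.

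\section{Shapes of reduced words}

Fix $p,q$ and an involution $z\in S_n$ which underlies some $(p,q)$-clan. Let $x_1<\dots<x_k$ be its fixed points. A \emph{sign sequence} is an $\eps\in\{\pm1\}^k$ with sum $p-q$, and $(z,\eps)$ denotes the corresponding clan. The involution of the minimal clan is $w_{p,q}=(1\ n)(2\ \,n{-}1)\cdots$, with $\min(p,q)$ factors, and no other $(p,q)$-clan has this involution.

\begin{defn}
A \emph{link pattern} is a noncrossing partial matching of $[k]$ with exactly $|p-q|$ unmatched points, none of which lies under an arc. It is \emph{aligned} with $\eps$, written $M\sim\eps$, if each of its arcs joins opposite signs.
\end{defn}

A \emph{$z$-chain} is a sequence of unsigned moves, each made at an ascent, leading from $z$ to $w_{p,q}$. Its word lists the labels in reverse order. Its shape records which of the $k$ original fixed points get joined to which. The next lemma is essentially contained in \cite[\S2]{BP}.

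\begin{lem}\label{lem:align}
The shape of a $z$-chain is a link pattern. The set $\Red(z,\eps)$ consists of the words of the $z$-chains whose shape is aligned with $\eps$.
\end{lem}

\begin{proof}
No move creates a fixed point or changes the order of two fixed points. Two fixed points can therefore be joined only after all those between them have been joined to one another. Since $|p-q|$ of them survive, the shape is a link pattern. Signs travel with their fixed points, and the only condition they impose is that two points being joined have opposite signs.
\end{proof}

The following triangularity appears for perfect matchings in \cite{KW2}.

\begin{lem}\label{lem:unique}
Numbers $N_M$ indexed by link patterns are determined by the sums $\sum_{M\sim\eps}N_M$, as $\eps$ runs over sign sequences.
\end{lem}

\begin{proof}
Assume $p\ge q$. Let $e_j(M)$ be the number of arcs of $M$ contained in $[j]$. These numbers determine the right ends of the arcs, and hence determine $M$. Let $\eps(M)$ be $-1$ at the right ends and $+1$ elsewhere, so that $M\sim\eps(M)$. If $M'\sim\eps(M)$, each arc of $M'$ in $[j]$ uses one of the $e_j(M)$ minus signs there. Thus $e_j(M')\le e_j(M)$ for all $j$, and the equations indexed by the $\eps(M)$ form a unitriangular system.
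\end{proof}

\section{Enumerating reduced words by shape}\label{sec:enum}

For real $x_1<\dots<x_k$ define
\begin{equation}\label{eq:U}
U_\eps(x)=\prod_{i<j}(x_j-x_i)^{\eps_i\eps_j/2}
=\prod_{i<j}(x_j-x_i)^{1/2}\prod_{i<j,\ \eps_i\ne\eps_j}\frac1{x_j-x_i}.
\end{equation}
We first show that the number of reduced words depends on the signs only through $U_\eps$. The polynomial identity \eqref{eq:product} below is also proved in \cite{MP}.

\begin{prop}\label{prop:product}
If $z$ is noncrossing, there is a polynomial $C(t)$, independent of $\eps$, such that
\[
\sum_{a\in\Red(z,\eps)}\prod_i(t+a_i)=C(t)\,U_\eps(x).
\]
\end{prop}

\begin{proof}
Let $\gamma=(z,\eps)$. Let $A_\pm\subseteq[n]$ consist of the fixed points with sign $\pm$ and the right ends of the arcs of $z$. For $A\subseteq[n]$, let $u_A$ be the permutation which is increasing on $A$ and on its complement and takes its $|A|$ largest values on $A$. Write $u_\pm=u_{A_\pm}$.

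We use two known facts. First, $\Red(\gamma)$ is the union of the sets $\Red(w)$ of ordinary reduced words over a set $\mathcal A(\gamma)\subseteq S_n$, and the sum of the Schubert polynomials $\Sch_w$ over this set represents the class of the orbit closure of $\gamma$ \cite{Bri}, \cite[\S3]{BP}. Second, for noncrossing $\gamma$ this orbit closure is the Richardson variety of flags with $\dim(F_i\cap V_\pm)\ge|A_\pm\cap[i]|$ for all $i$, where $V_+\oplus V_-=\CC^p\oplus\CC^q$ \cite{Wys}. Its class is therefore also represented by $\Sch_{u_+}\Sch_{u_-}$. We claim that
\begin{equation}\label{eq:product}
\sum_{w\in\mathcal A(\gamma)}\Sch_w=\Sch_{u_+}\Sch_{u_-}
\end{equation}
as polynomials. The monomials of degree at most $n-i$ in the $i$th variable, for all $i$, are independent in cohomology, and the left side lies in their span. It suffices to show that the right side does too.

The polynomial $\Sch_{u_A}$ is a flagged Schur polynomial \cite{Wac}. It has a row for each $a\in A$, with length $\#\{b>a:b\notin A\}$ and entries at most $a$. An entry $i$ occurs only in rows with $a\ge i$, and at most once per column. So the degree in the $i$th variable is at most $\#\{b>i:b\notin A\}$. The sum of these bounds for $A_+$ and $A_-$ counts each fixed point beyond $i$ once and each arc lying entirely beyond $i$ twice. It is at most $n-i$, which proves \eqref{eq:product}.

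Surround $\gamma$ by $t$ nested arcs. The new clan is noncrossing, and the effect on the reduced words of $\gamma$, $u_+$ and $u_-$ is to add $t$ to every letter (see \cite[\S3]{BP} for $\gamma$). Apply \eqref{eq:product} to the new clan and use Macdonald's identity $\sum_{a\in\Red(w)}\prod_ia_i=\ell(w)!\,\Sch_w(1,1,\dots)$ \cite[(6.11)]{Mac}, as in \cite{FK}. With $\ell=\ell(u_+)+\ell(u_-)$, we get
\[
\frac1{\ell!}\sum_{a\in\Red(\gamma)}\prod_i(t+a_i)=\prod_\pm\frac1{\ell(u_\pm)!}\sum_{a\in\Red(u_\pm)}\prod_i(t+a_i).
\]
This holds for all integers $t\ge0$, hence identically in $t$.

The reduced words of $u_A$ correspond to the ways of moving the elements of $A$ to the right end of $[n]$, one step at a time. In each of them the letter $i$ occurs $|A\cap[i]|-\max(0,i-n+|A|)$ times. The sum of these multiplicities for $A_+$ and $A_-$ does not depend on $\eps$. By the hook length formula,
\[
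\frac{\#\Red(u_A)}{\ell(u_A)!}=\prod_{a<b,\ a\in A,\ b\notin A}\frac1{b-a}.
\]
Multiply these products for $A_+$ and $A_-$. A pair of fixed points occurs once if its signs differ and not at all otherwise. Any other pair occurs a number of times which does not depend on $\eps$. Comparing with \eqref{eq:U} finishes the proof.
\end{proof}

We turn to the free field. Let $f:\RR\to\RR$ be piecewise constant with finitely many jumps. Let $F$ be its bounded harmonic extension, and put $h_f=h+F$. Call a height $L$ \emph{clear} for $f$ if $|f-L|\ge\lambda$ everywhere. The points of $\RR\cup\{\infty\}$ where $f-L$ changes sign are its \emph{crossing points}. Whenever we use several heights at once, they differ by at least $2\lambda$. Besides conformal invariance, we need the following standard properties \cite{SS,MS,WW}.

\begin{enumerate}[(L1)]
\item The level lines at a clear height $L$ are simple curves determined by $h_f$. They join the crossing points in pairs, an upward crossing to a downward one, and otherwise lie in $\HH$. Level lines at clear heights do not meet in $\HH$.
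\item Explore a level line from either end up to a stopping time $\tau$. Conditionally on the explored curve, the field in its complement is a GFF with boundary values $f$ on $\RR$ and $L\pm\lambda$ on the two sides of the curve. The value $L+\lambda$ is on the side where $f>L$ at the starting point. The harmonic extension $F_\tau$ of these values satisfies $\EE F_\tau(z)=F(z)$. If the whole line is explored, the other level lines are those of the conditional field.
\item For $f=f_\eps$, the line from $x_i$ is an $\mathrm{SLE}_4(\underline\rho)$ with weight $2\eps_i\eps_j$ at each $x_j\neq x_i$.
\item Suppose that $f=f'$ outside a compact set $E\subset\RR$ and that $L$ is clear for both. Let $E_s$ be the closed $s$-neighborhood of $E$. A level line started outside $E_{2s}$ and stopped on reaching $E_{2s}$ is a function of the field on $\HH\setminus E_s$. The same function serves for $h_f$ and $h_{f'}$.
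\end{enumerate}

Every height in $2\lambda\ZZ$ is clear for $f_\eps$. By (L1) the level lines at these heights form a link pattern aligned with $\eps$, the unmatched points being those joined to $\infty$. Let $P^x_\eps$ be its law. The next lemma is known when the partial sums of $\eps$ form a Dyck path \cite{PW,LW}. We include the short martingale argument so as to cover all $\eps$.

\begin{lem}\label{lem:indep}
If $M$ is aligned with both $\eps$ and $\eps'$, then $U_\eps(x)P^x_\eps(M)=U_{\eps'}(x)P^x_{\eps'}(M)$.
\end{lem}

\begin{proof}
We induct on the number of arcs. If there are none, then $\eps=\eps'$. Otherwise $M$ has an arc $\{i,i+1\}$. Let hats denote deletion of these two indices.

Let $g_t$ and $W_t$ be the Loewner maps and the driving function of the line from $x_i$. Let $X_t$ have $i$th coordinate $W_t$ and other coordinates $g_t(x_j)$, and let $T$ be the first time two coordinates collide. By (L3) and \cite{SW}, up to localizing stopping times increasing to $T$, the law of the line is that of chordal $\mathrm{SLE}_4$ weighted by the local martingale $U_\eps(X_t)\prod_{j\ne i}g_t'(x_j)^{1/4}$. Up to these times, the law for $\eps'$ therefore has density $D_t/D_0$ with respect to the law for $\eps$, where $D_t=U_{\eps'}(X_t)/U_\eps(X_t)$.

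Let $\mathcal E$ be the event that the line ends at $x_{i+1}$. On $\mathcal E$, coordinates $i$ and $i+1$ of $X_t$ tend to a common limit as $t\to T$. The others tend to distinct points $\hat X$, all different from that limit. Both $\eps$ and $\eps'$ have opposite signs at $i$ and $i+1$, so
\[
D_t\longrightarrow D_T=U_{\hat\eps'}(\hat X)/U_{\hat\eps}(\hat X)\in(0,\infty).
\]
The singular part of the law for $\eps'$ lives on the event that the density tends to infinity. Hence on $\mathcal E$ the law of the whole line has density $D_T/D_0$. By (L2) and induction,
\[
P^x_{\eps'}(M)=\EE_\eps\Big[1_{\mathcal E}\frac{D_T}{D_0}P^{\hat X}_{\hat\eps'}(\hat M)\Big]
=\frac1{D_0}\EE_\eps\big[1_{\mathcal E}P^{\hat X}_{\hat\eps}(\hat M)\big]=\frac{P^x_\eps(M)}{D_0}.\qedhere
\]
\end{proof}

\begin{defn}\label{def:Z}
The \emph{pure partition function} of $M$ is $Z_M(x)=U_\eps(x)P_\eps^x(M)$, for any $\eps$ aligned with $M$. For perfect matchings these are the $\mathrm{SLE}_4$ pure partition functions of \cite{PW}.
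\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Let $N_M(t)$ be the sum of $\prod_i(t+a_i)$ over the words of the $z$-chains of shape $M$. It does not involve signs. By Lemma~\ref{lem:align} and Proposition~\ref{prop:product}, for every sign sequence $\eps$,
\[
\sum_{M\sim\eps}N_M(t)=C(t)\,U_\eps(x)=\sum_{M\sim\eps}C(t)\,Z_M(x).
\]
Lemma~\ref{lem:unique} gives $N_M(t)=C(t)Z_M(x)$. So a random word for $(z,\eps)$ has a given shape $M\sim\eps$ with probability $Z_M(x)/U_\eps(x)=P_\eps^x(M)$. Letting $t\to\infty$ gives the uniform case. The last statement follows on multiplying by \eqref{eq:BP} and using \eqref{eq:U}.
\end{proof}

\section{Shapes of involution words}

Let $\mathrm{alt}={+}{-}{+}{-}\cdots$. Each arc of a link pattern joins numbers of opposite parity. By Lemma~\ref{lem:align}, the reduced involution words of $n\cdots21$ are therefore the reversals of the reduced words of the matchless clan $\mathrm{alt}$. For $n=2m$, each of them lifts to exactly $2^m$ maximal chains of $(m,m)$-clans. By Theorem~\ref{thm:gff}, $M_n$ has law $P_{\mathrm{alt}}^{(1,\dots,n)}$.

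We will also need unevenly spaced points $u_1<v_1<\dots<u_m<v_m$. Define positive numbers $\alpha_i,\beta_j$ by
\begin{equation}\label{eq:R}
R(\zeta)=\prod_{i}\frac{\zeta-v_i}{\zeta-u_i}=1-\sum_i\frac{\alpha_i}{\zeta-u_i},\qquad
\frac1{R(\zeta)}=1+\sum_j\frac{\beta_j}{\zeta-v_j},
\end{equation}
and let $K$ be the matrix with entries $K_{ij}=\sqrt{\alpha_i\beta_j}/(v_j-u_i)$. The case of a single arc in the next lemma is in \cite{PW}.

\begin{lem}\label{lem:det}
Let $A,B\subseteq[m]$ have the same size. Under $P_{\mathrm{alt}}$, the event that $\{u_i:i\in A\}$ is matched onto $\{v_j:j\in B\}$ has probability $\det(K_{A,B})^2$. Conditionally on this event the matching has law $P_\eps$, where $\eps$ is obtained from $\mathrm{alt}$ by reversing the signs of these points.
\end{lem}

\begin{proof}
The event says exactly that the matching is aligned with $\eps$. By Lemma~\ref{lem:indep}, its probability is $U_\eps/U_{\mathrm{alt}}$ and the conditional law is $P_\eps$.

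Up to a factor independent of $\eps$, the number $U_\eps$ is the product of the Vandermonde determinants of the plus points and of the minus points. Let $O(\zeta)=\prod(\zeta-u_i)$ and $V(\zeta)=\prod(\zeta-v_j)$. By Lagrange interpolation, passing from $\mathrm{alt}$ to $\eps$ multiplies the two determinants by
\[
\left|\det\left(\frac{O(v_j)}{(v_j-u_i)O'(u_i)}\right)_{A,B}\right|\quad\text{and}\quad
\left|\det\left(\frac{V(u_i)}{(u_i-v_j)V'(v_j)}\right)_{A,B}\right|.
\]
Since $\alpha_i=|V(u_i)/O'(u_i)|$ and $\beta_j=|O(v_j)/V'(v_j)|$, their product is $\det(K_{A,B})^2$.
\end{proof}

For $I,J\subseteq[m]$, let $N$ count the arcs joining some $u_i$ with $i\in I$ to some $v_j$ with $j\in J$. Summing the lemma over $A\subseteq I$ and $B\subseteq J$ by the Cauchy--Binet formula gives
\begin{equation}\label{eq:pgf}
\EE(1+t)^N=\det(1+tK_{I,J}K_{I,J}^{\mathsf T})\le e^{t\,\EE N}\qquad(t\ge0).
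\end{equation}
This polynomial has real roots, so $N$ is distributed as a sum of independent Bernoulli variables.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) For the points $1,\dots,2m$, the residue $\alpha$ at $2i+1$ is
\[
\frac{(2i-1)!!\,(2m-2i-1)!!}{(2i)!!\,(2m-2i-2)!!}=c_{2i+1}.
\]
By reflection the residue $\beta$ at $b$ is $c_b$. Now apply Lemma~\ref{lem:det}.

(b) Stirling's formula gives, locally uniformly as $a/n\to x$ and $b/n\to y$ in $(0,1)$,
\begin{equation}\label{eq:stirling}
c_a\to\frac2\pi\sqrt{\frac{1-x}x}\quad(a\text{ odd}),\qquad c_b\to\frac2\pi\sqrt{\frac y{1-y}}\quad(b\text{ even}).
\end{equation}
Let $N$ count the arcs over $j+\frac12$ with odd left end. Then $\EE N=\sum c_ac_b/(b-a)^2$, summed over odd $a\le j$ and even $b>j$. For small $\delta$, the terms with $b-a\le\delta n$ contribute $(\pi^{-2}+O(\delta)+o(1))\log n$. The others contribute $O(\delta^{-2})$, because $\sum_a c_a=\sum_b c_b=m$ by \eqref{eq:R}. Since $\operatorname{Var}N\le\EE N$, we get $N/\log n\to\pi^{-2}$ in probability. The left ends of the arcs over a point alternate in parity, beginning with an odd one, so there are $2N$ or $2N-1$ such arcs in all.

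(c) Reverse the sign of $a=2i+1$ in $\mathrm{alt}$. The shapes aligned with the resulting $(m,m+1)$-clan are those leaving $a$ unmatched. By \eqref{eq:BP}, their probability is $\prod_{j\text{ even}}|a-j|\big/\prod_{j\text{ odd},\,j\ne a}|a-j|=r_ir_{m-i}$.
\end{proof}

\section{Passing to the scaling limit}\label{sec:limit}

Lemma~\ref{lem:det} gives the probability that $A$ is matched onto $B$, but not which point goes to which. Conditioning on this event reverses a few signs. The lines from the reversed points then run at new heights, and these heights stay clear as the mesh tends to zero. We show that the connections of these lines converge. We then show that two long arcs rarely end near each other.

We start with two estimates which are uniform in the number of jumps of $f$. In both, $L$ is clear for $f$ and $|f-L|\le\Lambda$. The constants $c,C>0$ may depend on $\Lambda$ and on the number of crossing points. Write $B(y,s)$ for the closed disc of radius $s$ about $y$.

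\begin{lem}\label{lem:ball}
If $f-L$ has constant sign on $(y-d,y+d)$, the probability that a level line at height $L$ meets $B(y,s)$ is at most $Cs/d$.
\end{lem}

\begin{proof}
We may take $L=y=0$, $d=1$, $s<1/10$, and $f\ge\lambda$ on $(-1,1)$. Let $F^+\ge\lambda$ be the harmonic extension of $\max(f,\lambda)$. Explore one line until the time $\tau$ at which it meets $B(0,s)$ or ends, and put $G=F^+-F_\tau$. By (L2), $G$ is a bounded harmonic function off the curve. Its boundary values are nonnegative, and are at least $2\lambda$ on the negative side of the curve. Also
\[
\EE G(z)=F^+(z)-F(z)\le C\operatorname{Im}z\qquad(|z|\le\tfrac12).
\]

Suppose that the line meets the disc. Extended by the radius from its tip to $0$, it separates $3s$ from $-3s$. For all small $\theta>0$, one of the points $z_\pm=\pm3s+i\theta$ thus lies on its negative side. With probability at least $c\theta/s$, Brownian motion from that point leaves the half-annulus $\{2s<|z|<4s\}\cap\HH$ through the opposite real segment. Such a path hits the curve, and does so first on the negative side. Hence $G(z_+)+G(z_-)\ge c\theta/s$. Divide by $\theta$ and let $\theta\to0$. Fatou's lemma gives $(c/s)\,\PP(\text{the line meets }B(0,s))\le C$.
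\end{proof}

\begin{lem}\label{lem:ball2}
Suppose that $y\in\RR$ is a crossing point for $L$ and that there is no other in $(y-d,y+d)$. The probability that a level line at height $L$, other than the one from $y$, meets $B(y,s)$ is at most $Cs/d$.
\end{lem}

\begin{proof}
Assume $s<d/2$. Condition on the line $\eta$ from $y$, and consider a component $D$ of $\HH\setminus\eta$ which contains other lines at height $L$. Let $J$ be the smallest arc of $\partial D\setminus\eta$ containing their endpoints. Then $J$ is at distance at least $d$ from $y$. On $\partial D\setminus J$, the conditional boundary values lie on one side of $L$. To meet the disc, a line in $D$ must meet $S=D\cap\partial B(y,s)$, which is a countable union of crosscuts with ends in $\partial D\setminus J$.

Let $\mu$ be the mass, under the Brownian excursion measure of $D$, of the excursions which start on $J$ and hit $S$. This quantity is conformally invariant and increases with the domain \cite[Ch.~5]{Law}. Comparison with $\HH$ gives
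\[
\mu\le\int_{|u-y|\ge d}\frac{Cs}{(u-y)^2}\,du\le Cs/d.
\]
It remains to bound the conditional probability of meeting $S$ by $C\mu$.

Map $D$ to $\HH$ so that $J$ becomes the negative axis. For each crosscut $\kappa$ of the image of $S$, choose an end $x_\kappa>0$, and put $s_\kappa=\min(\operatorname{diam}\kappa,x_\kappa/10)$. The excursions from $J$ which end in $I_\kappa=[x_\kappa-s_\kappa,x_\kappa+s_\kappa]$ and visit $B(x_\kappa+2is_\kappa,s_\kappa/2)$ have mass at least $cs_\kappa/x_\kappa$. From this last disc, Brownian motion hits $\kappa$ before $\RR$ with probability at least $c$, since $\kappa$ crosses the half-annulus about $x_\kappa$ with radii $s_\kappa/8$ and $s_\kappa/4$. By the strong Markov property, any family of crosscuts with disjoint intervals $I_\kappa$ therefore satisfies
\begin{equation}\label{eq:vitali}
\sum_\kappa s_\kappa/x_\kappa\le C\mu .
\end{equation}

If some $s_\kappa=x_\kappa/10$, then $\mu\ge c$ and there is nothing to prove. Otherwise, the Vitali covering lemma covers any finite set of the crosscuts by discs $B(x_\kappa,3s_\kappa)$ whose intervals $I_\kappa$ are disjoint. By Lemma~\ref{lem:ball} and \eqref{eq:vitali}, a line meets one of these discs with probability at most $C\mu$. Now exhaust $S$ by finite sets of crosscuts.
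\end{proof}

\begin{prop}\label{prop:pointwise}
Let $x_1,y_1,\dots,x_k,y_k\in(0,1)$ be distinct. Let $a_i$ be odd and $b_i$ even, with $a_i/n\to x_i$ and $b_i/n\to y_i$. Then
\[
(n/2)^{2k}\,\PP(\{a_i,b_i\}\in M_n\text{ for all }i)\longrightarrow\rho_k\big((x_1,y_1),\dots,(x_k,y_k)\big).
\]
\end{prop}

\begin{proof}
Let $\eps$ be $\mathrm{alt}$ with the signs at all $a_i$ and $b_i$ reversed. Let $f_n$ be the function \eqref{eq:feps} for these signs and the points $1/n,2/n,\dots,1$. By Lemma~\ref{lem:det} and \eqref{eq:stirling}, we must show that the probability that the lines of $h_{f_n}$ join $a_i/n$ to $b_i/n$ for all $i$ tends to $Q(x;y)$.

The reversed points cut $(0,1)$ into intervals. On each of them $f_n$ alternates between $H-\lambda$ and $H+\lambda$ for some $H\in4\lambda\ZZ$. The value $H$ starts at $0$, drops by $4\lambda$ at each $a_i/n$, and rises by $4\lambda$ at each $b_i/n$. So $f_n$ converges weakly and boundedly to the function $f$ of \eqref{eq:flim}. From now on we consider only heights in $2\lambda+4\lambda\ZZ$. They are clear for both $f_n$ and $f$. Their crossing points are the $2k$ reversed points for $f_n$, and the points of $Y=\{x_1,y_1,\dots,x_k,y_k\}$ for $f$.

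We compare fields by the Cameron--Martin theorem. In the setting of (L4), let $\chi$ be a smooth cutoff which vanishes near $E$ and equals $1$ off $E_s$. The total variation distance between the laws of $h_f$ and $h_{f'}$ on $\HH\setminus E_s$ is then at most
\begin{equation}\label{eq:CM}
C\,\|\nabla(\chi\cdot(F-F'))\|_{L^2(\HH)}.
\end{equation}

Fix a small $\delta>0$. We first replace $f_n$ by $f$ on the intervals $[w-\delta,w+\delta]$ for $w\in Y$, one interval at a time. For large $n$, our heights are clear for each intermediate function, and there is exactly one crossing point in each of these intervals and none elsewhere. Each such function thus gives a random pairing of $Y$.

Consider the replacement at $w$. The difference of the two harmonic extensions is $O(\delta/|z-w|)$, with gradient $O(\delta/|z-w|^2)$, for $|z-w|\ge2\delta$. Take $E=[w-\delta,w+\delta]$ and $s=\sqrt\delta$, and let $\chi$ vanish on $E_{s/2}$ and have gradient $O(1/s)$. Then \eqref{eq:CM} is $O(\sqrt\delta)$. Moreover, with probability $1-O(\sqrt\delta)$, the $k-1$ lines which do not end in $E$ avoid $E_{2s}$. This follows from Lemma~\ref{lem:ball2} for the height crossed in $E$, and from Lemma~\ref{lem:ball} for the other heights. These $k-1$ lines determine the whole pairing. By (L4), the replacement changes the law of the pairing by $O(\sqrt\delta)$, uniformly in large $n$.

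Let $\tilde f_n$ be the result of all $2k$ replacements. The function $\tilde f_n-f$ is bounded, tends weakly to $0$, and is supported on
\[
E=[0,1]\setminus\textstyle\bigcup_{w\in Y}(w-\delta,w+\delta).
\]
For any fixed $s$, the Poisson formula and dominated convergence show that \eqref{eq:CM} tends to $0$ for this pair of functions. By (L1), the $k$ lines of $h_f$ are almost surely at positive distance from $E$. Apply (L4), and let $n\to\infty$ and then $s\to0$. We find that the pairing for $\tilde f_n$ converges in law to the pairing for $f$. Finally let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $\mathcal C\subset\Omega$ be compact. Let $\mathcal B_{n,s}$ be the event that $\Xi_n$ has two distinct points in $\mathcal C$, with a coordinate of one within $s$ of a coordinate of the other. Then $\limsup_n\PP(\mathcal B_{n,s})=O(s^{1/24})$.
\end{lem}

\begin{proof}
We begin with an estimate for arbitrary points $0<u_1<v_1<\dots<v_m$ with alternating signs. Let $\tau\ge2\sigma>0$. If some arc covers $[\sigma,\tau]$, the outermost such arc joins some $u_i\le\sigma$ to some $v_j\ge\tau$. From \eqref{eq:R},
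\[
\sum_{u_i\le\sigma}\alpha_i\le2\sigma R(-\sigma),\qquad
\sum_j\frac{\beta_j}{(\tau+v_j)^2}=\frac1{R(-\tau)}\sum_j\Big(\frac1{\tau+u_j}-\frac1{\tau+v_j}\Big)\le\frac1{\tau R(-\tau)}.
\]
For the pairs in question $v_j-u_i\ge(\tau+v_j)/4$. Put $\Gamma=(0,\infty)\setminus\bigcup_i[u_i,v_i]$. Lemma~\ref{lem:det} now gives
\begin{equation}\label{eq:cover}
\begin{split}
\PP(\text{an arc covers }[\sigma,\tau])&\le32\,\frac{\sigma R(-\sigma)}{\tau R(-\tau)}
=32\exp\Big(-\int_\Gamma\Big(\frac1{\sigma+w}-\frac1{\tau+w}\Big)dw\Big)\\
&\le64\exp\Big(-\frac16\int_{\Gamma\cap[\sigma,\tau]}\frac{dw}w\Big),
\end{split}
\end{equation}
because the first integrand is positive, and is at least $1/(6w)$ on $[\sigma,\tau/2]$.

Choose $d>0$ so that the two coordinates of any point of $\mathcal C$ are at distance at least $2d$ from each other and from $\{0,1\}$. Let $s$ be small compared with $d$. Realize $M_n$ by level lines from $1/n,\dots,1$. Fix a point of $\mathcal C$ with coordinates $y,y^*$, in either order, and condition on a line $\eta$ joining them. Suppose that a second arc from $\mathcal C$ has an end in $(y,y+s]$. Its other end is then outside $(y,y+d)$.

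Let $D$ be the component of $\HH\setminus\eta$ bordering $(y,y+d)$. Let $\phi:D\to\HH$ be a conformal map taking $\eta$ to the negative axis and $y$ to $0$. By (L2), the lines in $D$ form a matching with law $P_{\mathrm{alt}}$ on the images of the marked points. The image of the second arc covers $[\sigma,\tau]=[\phi(y+s),\phi(y+d)]$.

The function $\pi^{-1}\arg\phi$ is the harmonic measure of $\eta$ in $D$. It dominates the harmonic measure in $\HH$ of the boundary arc between $y$ and $y^*$ which does not border $D$. Taking normal derivatives at $u\in(y,y+d)$ gives
\[
(\log\phi)'(u)\ge\frac{|y-y^*|}{(u-y)\,|u-y^*|}\ge\frac2{3(u-y)}.
\]
In particular $\tau\ge2\sigma$. In $(y,y+d)$, the preimage of $\Gamma$ consists of every second lattice interval. So for large $n$ the last integral in \eqref{eq:cover} is at least $\frac14\log(d/s)$. The conditional probability of the second arc is then at most $64(s/d)^{1/24}$, whatever $\eta$ is.

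The same bound holds to the left of $y$. Sum over the first arc, using that $\EE\,\Xi_n(\mathcal C)$ is bounded by Theorem~\ref{thm:exact}(a) and \eqref{eq:stirling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix finitely many rectangles with compact closure in $\Omega$, and let $\mathcal C$ be the union of their closures. By \eqref{eq:pgf}, the counts of $\Xi_n$ in these rectangles have exponential moments of every order, bounded in $n$. In particular $(\Xi_n)$ is tight.

A joint factorial moment of order $k$ of these counts is a sum of probabilities of $k$-tuples of distinct arcs. Consider first the tuples whose $2k$ rescaled ends are more than $s$ apart. Their probabilities are $O(n^{-2k})$ by Theorem~\ref{thm:exact}(a). By Proposition~\ref{prop:pointwise} and bounded convergence, their sum tends to the corresponding integral of $\rho_k$. The other tuples contribute at most
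\[
\EE\big[\Xi_n(\mathcal C)^k1_{\mathcal B_{n,s}}\big]\le\EE\big[\Xi_n(\mathcal C)^{2k}\big]^{1/2}\,\PP(\mathcal B_{n,s})^{1/2}.
\]
By Lemma~\ref{lem:separate}, this tends to $0$ as $n\to\infty$ and then $s\to0$. So every subsequential limit of $\Xi_n$ has correlation functions $\rho_k$. The exponential moment bounds show that these functions determine its law, which proves convergence.

A conformal automorphism $\phi$ of $\HH$ fixing $0$ and $1$ multiplies $u/(1-u)$ by a constant, so it preserves the last product in $\rho_k$. It preserves $Q$ by conformal invariance of the GFF. Finally, $\phi(y)-\phi(x)=\sqrt{\phi'(x)\phi'(y)}\,(y-x)$ on $(0,1)$, so $\phi$ preserves the measure $\det(1/(y_j-x_i))^2\prod_idx_i\,dy_i$. Thus $\phi(\Xi)$ and $\Xi$ have the same correlation functions, and hence the same law.
\end{proof}

\end{document}
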